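\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\Amax}{A_0^{\max}}
\newcommand{\Amin}{A_0^{\min}}
\newcommand{\hA}{\widehat A_\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A Short Proof of the Uniform Convergence of\\ Adversarially Robust Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
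Morris and Murray proved that, for a broad class of attacks, optimal robust binary classifiers approach the Bayes classifier in the Hausdorff distance as the adversarial budget $\e$ vanishes. We give a short, self-contained proof that treats the worst-case attack, the probabilistic attack and the general class at once. The key observation is that, around a point which robustly carries the wrong label, the mislabeled mass would have to grow by a fixed factor whenever the radius grows by $2\e$. The same argument improves the convergence rate for the general class from $\e^{1/(d+2)}$ to $\sqrt{\e\log(1/\e)}$.
\end{abstract}

\section{Introduction}

A classifier that is accurate on clean data may fail after a very small change of its input \cite{Szegedy}. Adversarial training \cite{Madry} guards against this by letting an adversary move each data point within a ball of radius $\e$ before the loss is evaluated. For two classes and the 0-1 loss, at the population level, one minimizes
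\begin{equation}\label{eq:ATP}
\mathbb E_{(x,y)\sim\mu}\Big[\sup_{\tilde x\in B(x,\e)}|\mathbf 1_A(\tilde x)-y|\Big]
\end{equation}
over the set $A$ of points that receive the label $1$.

Bungert, Garc\'ia Trillos and Murray \cite{BGM} showed that minimizers exist and that \eqref{eq:ATP} is the Bayes risk plus a nonlocal perimeter. Bungert and Stinson \cite{BS} studied the convergence of minimizers to Bayes classifiers in $L^1$. That type of convergence still allows small mislabeled islands far from the decision boundary. Morris and Murray \cite{MM} ruled these out by proving Hausdorff convergence, both for \eqref{eq:ATP} and for a general class of attacks. The purpose of this note is to prove their theorem, under the same hypotheses, from one elementary inequality. We first fix the setting and then describe the argument.

\subsection{Setup}

Let $\dist$ be the metric of a norm on $\R^d$, with open balls $B(x,r)$. We write $|E|$ for Lebesgue measure and $E^r=\{x:\dist(x,E)<r\}$ for the $r$-dilation of $E$. The Hausdorff distance is
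\[
\dist_H(A,E)=\max\Big\{\sup_{x\in A}\dist(x,E),\ \sup_{x\in E}\dist(x,A)\Big\},
\]
with the conventions $\dist(x,\emptyset)=\infty$ and $\sup\emptyset=0$.

The data follow a probability measure $\mu$ on $\R^d\times\{0,1\}$, and $\mu_i(E)=\mu(E\times\{i\})$. Throughout, $\mu_0$ and $\mu_1$ have continuous densities $f_0,f_1\le M$. These are the functions $w_i\rho_i$ of \cite{MM}. With $g=f_0-f_1$, the minimal and maximal Bayes classifiers are
\[
\Amin=\{g<0\},\qquad \Amax=\{g\le0\}.
\]

\begin{definition}
A \emph{deterministic attack} assigns to each point $x$ and Borel set $A$ a value $\phi(x;A)\in\{0,1\}$, Borel measurable in $x$. The value $1$ means that the adversary can change the label that $A$ gives to $x$. Put
\[
T(A)=A\cup\{x:\phi(x;A)=1\},\qquad S(A)=A\setminus\{x:\phi(x;A)=1\},
\]
so that $S(A)\subset A\subset T(A)$. The \emph{generalized adversarial training problem} of \cite{MM} is to minimize, over Borel sets $A$,
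\[
J_\phi(A)=\mu_0\big(T(A)\big)+\mu_1\big(S(A)^\comp\big).
\]
\end{definition}

Thus $T(A)$ consists of the points that can end up with label $1$, and $S(A)$ of those that are sure to. Problem \eqref{eq:ATP} corresponds to the \emph{worst-case attack}, for which $T(A)=A^\e$ and $S(A)=\{x:B(x,\e)\subset A\}$. The probabilistic attack of \cite{BGJ}, which builds on \cite{Robey}, is recalled in Section~\ref{sec:prob}.

\begin{remark}[Previous work for general attacks]
The proof in \cite{MM} partitions $\R^d$ into thirteen sets to obtain an energy exchange inequality between relative perimeters. It then bounds the perimeter of a ball and selects good radii by pigeonholing at $d$ dyadic scales. For general attacks it also uses a second, exact energy identity and a covering argument. We know of no other proof of the general theorem.
\end{remark}

\begin{remark}[Previous work for the worst-case attack]
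For \eqref{eq:ATP} with non-degenerate densities, Morris, Murray and Stinson \cite{MMS} recently obtained the rates $O(\sqrt\e)$ and $O(\e)$, depending on the regularity of the Bayes classifier. For that attack their rates are better than ours. Their key step \cite[Lemma 5.1]{MMS} is also short. It removes a ball from $A$ and pairs the losses with the gains by a change of variables that moves points by less than $2\e$. Such a pairing needs the layer $T(A)\setminus S(A)$ to be $2\e$ thick. For the other attacks in \cite{MM} this layer can be empty, as it is for a half-space under the probabilistic attack with an even kernel and threshold $p\ge1/2$. Our proof needs neither a thick layer nor a change of variables.
\end{remark}

\subsection{Informal Main Results and Discussion}

\begin{theorem*}[Informal; Morris and Murray]
On each compact set and up to null sets, minimizers of $J_\phi$ are trapped between $\Amin$ and $\Amax$ with an error that tends to zero in the Hausdorff distance as $\e\to0^+$. For the worst-case attack no null sets are needed.
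\end{theorem*}

The precise statement is Theorem~\ref{thm:main}, which contains Theorems 3.9, 4.11 and 4.16 of \cite{MM}. The idea is as follows. Removing $B(x,r+\e)$ from a minimizer $A$ cannot lower the risk, and this gives
\[
\mu_0\big(A\cap B(x,r)\big)\le\mu_1\big(A\cap B(x,r+2\e)\big).
\]
Where the label $0$ is preferred, we have $f_1\le\theta f_0$ with $\theta<1$. There the left side must grow by the factor $1/\theta$ at each step of length $2\e$. If $x\in S(A)$, it starts at size at least a constant times $\e^d$, so it soon exceeds the total mass $1$. Hence $S(A)$ avoids the region. Keeping any part of $A$ there then brings no benefit, so that part must be null.

Several ingredients come from earlier work. The competitor is the one used in \cite{MM,MMS}. The plan of first excluding $S(A)$ by a mass bound below $\e^d$ is that of \cite[Lemma 4.6]{MM}. Deducing uniform convergence from growth estimates goes back to Caffarelli and C\'ordoba \cite{CC}, and exponential growth over steps of length $2\e$ appears for minimizers of the unweighted Minkowski perimeter in \cite[Theorem 1.18]{CDNV}. Comparisons of $\mu_0$ and $\mu_1$ across a $2\e$-dilation are familiar from the optimal transport approach \cite{BCM,PJ}. The simplification here comes from never splitting the risk into a volume and a perimeter, and from comparing the two class masses through the ratio $f_1/f_0$. The proofs use no result from these papers.

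\section{Mass Comparison Inequality}

\begin{assumption}\label{ass}
The attack $\phi$ has a budget $\e>0$, and there is $\gamma>0$, independent of $\e$, such that for all points $x$ and Borel sets $A,A'$:
\begin{enumerate}
\item[(H1)] \emph{Symmetry:} $\phi(x;A)=\phi(x;A^\comp)$.
\item[(H2)] \emph{Monotonicity:} if $A'\subset A$, then $T(A')\subset T(A)$.
\item[(H3)] \emph{Locality:} $\phi(x;A)=\phi(x;A')$ if $A\cap B(x,\e)=A'\cap B(x,\e)$, and $\phi(x;\emptyset)=0$.
\item[(H4)] \emph{Density:} if $x\in S(A)$, then $|A\cap B(x,\e)|\ge\gamma\e^d$.
\end{enumerate}
\end{assumption}

\begin{remark}[On the hypotheses]
Each of these is assumed in \cite{MM}. Conditions (H1) and (H2) are the complement property and the first $\Lambda$-monotonicity condition of \cite[Assumption 2.1]{MM}, where $T(A)^\comp$ and $S(A)$ are called $\tilde\Lambda^0_\phi(A)$ and $\tilde\Lambda^1_\phi(A)$. Condition (H3) says that the attack is metric \cite[Definition 4.1]{MM}. Finally, \cite[Assumption 4.4]{MM} requires $x\in A$ to be attacked whenever $|B(x,\e)\setminus A|>\beta\e^d$, for a fixed $\beta<|B(0,1)|$. Its contrapositive is (H4) with $\gamma=|B(0,1)|-\beta$. The worst-case attack plainly satisfies (H1)--(H4).
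\end{remark}

\begin{proposition}[Mass Comparison Inequality]\label{prop}
Let $\phi$ satisfy (H2) and (H3), and let $A$ minimize $J_\phi$. Then for every Borel set $F$,
\begin{equation}\label{eq:mass}
\mu_0\big(T(A)\cap F\big)\le\mu_1\big(S(A)\cap F^{2\e}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $A'=A\setminus F^\e$. If $x\in F$, then $A'$ misses $B(x,\e)$, so $x\notin T(A')$ by (H3). With (H2), this gives $T(A')\subset T(A)\setminus F$. If $x\notin F^{2\e}$, then $A'$ and $A$ agree on $B(x,\e)$, so (H3) gives $S(A')\supset S(A)\setminus F^{2\e}$. Therefore
\[
0\le J_\phi(A')-J_\phi(A)\le-\mu_0\big(T(A)\cap F\big)+\mu_1\big(S(A)\cap F^{2\e}\big).\qedhere
\]
\end{proof}

\section{Uniform Convergence for Deterministic Attacks}

For $0<\e<1$, put $s=\sqrt{\e\log(1/\e)}$ and $\delta=(d+1)Ms$. The regions where the labels $0$ and $1$ are clearly preferred are the closed sets
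\[
Z_{0,\e}=\{x: g\ge\delta\text{ on }B(x,3s)\},\qquad
Z_{1,\e}=\{x: g\le-\delta\text{ on }B(x,3s)\}.
\]
Since $\e/s\to0$, we assume from now on that $\e$ is so small that
\begin{equation}\label{eq:small}
6\e\le s\qquad\text{and}\qquad \e<\gamma\delta .
\end{equation}

\begin{lemma}\label{lem}
Let $\phi$ satisfy Assumption~\ref{ass}, let $A$ minimize $J_\phi$, and write $Z=Z_{0,\e}$. Then $|A\cap Z|=0$, and $A\setminus Z$ is also a minimizer. For the worst-case attack, $A\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
On $Z^{3s}$ we have $f_0-f_1\ge\delta$ and $f_0\le M$. Hence on this set
\[
f_0\ge\delta\qquad\text{and}\qquad f_1\le(1-\delta/M)f_0\le\theta f_0,\quad\text{where }\theta=e^{-(d+1)s}.
\]
Suppose that $x\in S(A)\cap Z^{3\e}$. Let $k=\lceil s/\e\rceil$ and $B_j=B(x,(2j+1)\e)$ for $0\le j\le k$. These balls lie in $Z^{3s}$, because $(2k+4)\e\le2s+6\e\le3s$. Since $S(A)\subset A\subset T(A)$, inequality \eqref{eq:mass} with $F=B_j$ gives
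\[
\mu_0(A\cap B_j)\le\mu_1(A\cap B_{j+1})\le\theta\,\mu_0(A\cap B_{j+1})\qquad(0\le j<k).
\]
Starting from (H4) and using $\mu_0(\R^d)\le1$, we obtain
\[
\gamma\delta\e^d\le\mu_0(A\cap B_0)\le\theta^k\le e^{-(d+1)s^2/\e}=\e^{d+1},
\]
which contradicts \eqref{eq:small}. Thus $S(A)\cap Z^{3\e}=\emptyset$.

Now \eqref{eq:mass} with $F=Z^\e$ gives $\mu_0(T(A)\cap Z^\e)=0$. As $f_0\ge\delta$ on $Z^\e$, the set $T(A)\cap Z^\e$ is Lebesgue null, and so is its subset $A\cap Z$. For the worst-case attack, a point $z\in A\cap Z$ would put the whole ball $B(z,\e)$ inside this null set, so there is no such point.

Finally, $B(x,\e)$ misses $Z$ for every $x\in S(A)$, so $S(A\setminus Z)\supset S(A)$ by (H3). Also $T(A\setminus Z)\subset T(A)$ by (H2). Hence $J_\phi(A\setminus Z)\le J_\phi(A)$.
\end{proof}

The theorem now follows from the continuity of $g$. Limits may be taken over all small $\e$ or along any sequence $\e\to0^+$ for which minimizers exist.

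\begin{theorem}\label{thm:main}
For each $\e$, let $A_\e$ minimize $J_\phi$ for an attack of budget $\e$ that satisfies Assumption~\ref{ass}. Then there are Lebesgue null sets $N_\e^{\max}\subset\{g>0\}$ and $N_\e^{\min}\subset\{g<0\}$ such that
\[
\hA=(A_\e\setminus N_\e^{\max})\cup N_\e^{\min}
\]
is also a minimizer and, for every compact set $K$,
\begin{align}
\lim_{\e\to0^+}\dist_H\big((\hA\cup\Amax)\cap K,\ \Amax\cap K\big)&=0,\label{eq:max}\\
\lim_{\e\to0^+}\dist_H\big(\hA\cap\Amin\cap K,\ \Amin\cap K\big)&=0.\label{eq:min}
\end{align}
Moreover,
\begin{equation}\label{eq:corral}
\text{if $L_0\subset\{g>0\}$ and $L_1\subset\{g<0\}$ are compact, then $L_1\subset\hA\subset L_0^\comp$ for all small $\e$.}
\end{equation}
For the worst-case attack both null sets are empty, so that $\hA=A_\e$.
\end{theorem}

\begin{proof}
Take $N_\e^{\max}=A_\e\cap Z_{0,\e}$ and $N_\e^{\min}=Z_{1,\e}\setminus A_\e$. By (H1), $J_\phi(A)=\mu_0(T(A))+\mu_1(T(A^\comp))$, so the complement of a minimizer is a minimizer for the problem with the labels exchanged. Apply Lemma~\ref{lem} to $A_\e$, and then, with the labels exchanged, to $(A_\e\setminus Z_{0,\e})^\comp$. This shows that both sets are null, that they are empty for the worst-case attack, and that $\hA$ is a minimizer.

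By construction, $\hA$ contains $Z_{1,\e}$ and misses $Z_{0,\e}$. On some dilation of $L_i$, the continuous function $g$ keeps its sign and is bounded away from zero. Since $s,\delta\to0$, we have $L_i\subset Z_{i,\e}$ for small $\e$. This proves \eqref{eq:corral}.

Given $\eta>0$, let $L_0=\{x\in K:\dist(x,\Amax\cap K)\ge\eta\}$, and let $L_1\subset\Amin\cap K$ be a finite $\eta$-net of the bounded set $\Amin\cap K$. By \eqref{eq:corral}, the distances in \eqref{eq:max} and \eqref{eq:min} are at most $\eta$ for small $\e$.
\end{proof}

The set $N_\e^{\min}$ has no effect on \eqref{eq:max}, and $N_\e^{\max}$ has none on \eqref{eq:min}. These are therefore exactly the limits in \cite[Theorems 3.9 and 4.11]{MM}, while \eqref{eq:corral} contains the corralling results \cite[Lemmas 3.5 and 4.8]{MM}.

We next record the consequences for convergence to a single Bayes classifier $A_0$, where $\Amin\subset A_0\subset\Amax$. Following \cite{MMS}, we also use the localized distance
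\[
\dist_{H,K}(A,E)=\max\Big\{\sup_{x\in A\cap K}\dist(x,E),\ \sup_{x\in E\cap K}\dist(x,A)\Big\}.
\]

\begin{corollary}\label{cor:unique}
In the setting of Theorem~\ref{thm:main}, let $K$ be compact.
\begin{enumerate}
\item[(i)] There is a countable set $D$ such that $\dist_H((\hA\cup D)\cap K,\Amax\cap K)\to0$.
\item[(ii)] If $\Amin\cap K$ is dense in $\Amax\cap K$, then $\dist_H(\hA\cap K,A_0\cap K)\to0$.
\item[(iii)] If $\dist_H(\Amin,\Amax)=0$, then $\dist_{H,K}(\hA,A_0)\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:max} and \eqref{eq:min},
\[
\sup_{x\in\hA\cap K}\dist(x,\Amax\cap K)\to0,\qquad
\sup_{x\in\overline{\Amin\cap K}}\dist(x,\hA\cap K)\to0.
\]
The distance to a set equals the distance to any dense subset of it. So the first limit gives (i), with $D$ a countable dense subset of $\Amax\cap K$, and the two limits together give (ii). For (iii), use the second limit with $K'=\overline{K^1}$ in place of $K$, noting that $A_0\cap K\subset\overline{\Amin\cap K'}$.
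\end{proof}

\begin{corollary}\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, suppose that $g\in C^1(\R^d)$ and $\nabla g\ne0$ on $\{g=0\}$. Then for every compact set $K$,
\[
\dist_{H,K}(\hA,A_0)=O\big(\sqrt{\e\log(1/\e)}\big).
\]
\end{corollary}

\begin{proof}
By compactness there are $c,r\in(0,1)$ such that each $x\in K$ with $|g(x)|\le c$ has a unit vector $v$ with $\partial_vg\ge c$ on $B(x,r)$. Let $\ell$ be a Lipschitz constant of $g$ on the dilation $K^2$, and put $\tau=\delta+3\ell s=O(s)$. Take $\e$ so small that $3s\le1$ and $2\tau<cr$.

A point of $K^1$ with $g\ge\tau$ lies in $Z_{0,\e}$, and one with $g\le-\tau$ lies in $Z_{1,\e}$. So if $x\in K$ belongs to exactly one of $\hA$ and $A_0$, then $|g(x)|<\tau$. The point $y=x-(2\tau/c)v\in K^1$ then has $g(y)\le-\tau$, so it belongs to both sets. Thus $\dist_{H,K}(\hA,A_0)\le2\tau/c$.
\end{proof}

\begin{remark}[On the choice of $K$]\label{rem:K}
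Corollary~\ref{cor:unique}(i) gives \cite[Corollary 4.12]{MM} for the representative $A_0=\Amax$. Corollaries 3.10, 3.12 and 4.13 of \cite{MM} are written in terms of $\dist_H(\,\cdot\cap K,A_0\cap K)$ for an arbitrary compact $K$. In that form they can fail when $K$ only touches the Bayes classifier, as the appendix shows. The need for an adjustment was noted in \cite[Section 2.1]{MMS}, and that paper restates the worst-case results of \cite{MM} using $\dist_{H,K}$. Corollaries~\ref{cor:unique}(iii) and~\ref{cor:rate} prove the statements in this form, with a better rate than $\e^{1/(d+2)}$. Theorem~\ref{thm:main} itself needs no adjustment.
\end{remark}

\subsection{Application to the Probabilistic Attack}\label{sec:prob}

Fix $p\in[0,1)$ and a probability density $\xi$ that vanishes almost everywhere outside $B(0,1)$. Let $\mathfrak p_{x,\e}$ be the measure with density $x'\mapsto\e^{-d}\xi((x'-x)/\e)$. The \emph{probabilistic attack} has $\phi(x;A)=1$ exactly when $\mathfrak p_{x,\e}$ gives mass greater than $p$ to the points whose label differs from that of $x$. Equivalently,
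\[
T(A)=A\cup\{x:\mathfrak p_{x,\e}(A)>p\},\qquad S(A)=\{x\in A:\mathfrak p_{x,\e}(A)\ge1-p\}.
\]

\begin{proposition}
The probabilistic attack satisfies Assumption~\ref{ass}. In particular, Theorem~\ref{thm:main} contains \cite[Theorem 4.16]{MM}.
\end{proposition}

\begin{proof}
Conditions (H1)--(H3) are immediate. Since $\xi$ is integrable, there is $\gamma>0$ such that $\int_G\xi<1-p$ whenever $|G|<\gamma$. If $x\in S(A)$, the set $G=\{z\in B(0,1):x+\e z\in A\}$ has $\int_G\xi\ge1-p$. Hence $|A\cap B(x,\e)|=\e^d|G|\ge\gamma\e^d$, which is (H4).
\end{proof}

\section{Conclusion}

The uniform convergence theorem of \cite{MM} follows from iterating the single inequality \eqref{eq:mass}. The only geometric fact used in Proposition~\ref{prop} and in that iteration is the triangle inequality. The argument also gives explicit null sets that do not depend on $K$, and a rate whose exponent does not depend on the dimension. As in \cite{MM}, the results for general attacks describe minimizers whenever they exist. We have not addressed their existence, nor the $\Psi$-perimeter model of \cite{BGJ}, which lies outside the deterministic framework.

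\section{Appendix: Compact Sets that Touch the Bayes Classifier}

The following two examples justify Remark~\ref{rem:K}. They are not used in the proofs above.

\subsection{The Worst-Case Attack}

Let $d=1$, and let $2f_0$ and $2f_1$ be the Gaussian densities of variance $1$ with means $1$ and $-1$. This is a standard example \cite{BCM,PJ}, and it is non-degenerate. For any Borel set $A$ and $0<h<2\e$, we have $S(A)+h\subset T(A)$. Letting $h\uparrow2\e$, we obtain for $\e<1$
\[
J_\phi(A)\ge\int_\R\min\{f_0(x+2\e),f_1(x)\}\,dx=\mu_0\big((-\infty,\e)\big)+\mu_1\big((-\e,\infty)\big).
\]
Both $(-\infty,0)$ and $(-\infty,0]$ attain this bound. Their intersections with $K=\{-1,0\}$ are at Hausdorff distance $1$ from each other. So for any choice of $A_0$, one of these two families of minimizers violates $\dist_H(A_\e\cap K,A_0\cap K)\to0$.

\subsection{General Attacks}

Let $d=2$ with the Euclidean norm, and take non-degenerate densities with $g(x)=x_1$ near the origin. Tile the plane by a grid of half-open squares of side $\e/2$, parallel to the axes and with a vertex at $(\e/8,0)$. Let $\phi(x;A)=1$ exactly when the square containing $x$ meets both $A$ and $A^\comp$. This attack satisfies Assumption~\ref{ass} with $\gamma=1/4$. It also satisfies the remaining $\Lambda$-monotonicity conditions of \cite{MM}, since these follow from (H1) and (H2).

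The risk is a sum over squares, so the union $A_\e$ of the squares $Q$ with $\int_Qg<0$ is a minimizer. Near the origin, $A_\e=\{x_1<\e/8\}$. For small $a>0$, let $K=\{|x_2|^5\le x_1\le a\}$, so that $A_0\cap K\subset\{0\}$. For small $\e$, a part of $A_\e\cap K$ of positive measure has $|x_2|\ge(\e/16)^{1/5}$. Hence, after any change of $A_\e$ by null sets,
\[
\dist_H(A_\e\cap K,A_0\cap K)\ge(\e/16)^{1/5},
\]
which is not $O(\e^{1/4})$. For $A_0=\Amin$ the distance is infinite, so the choice of representative in Corollary~\ref{cor:unique}(i) matters.

\begin{thebibliography}{99}

\bibitem{BCM} A. N. Bhagoji, D. Cullina and P. Mittal. Lower bounds on adversarial robustness from optimal transport. \emph{NeurIPS}, 2019. arXiv:1909.12272.

\bibitem{BGJ} L. Bungert, N. Garc\'ia Trillos, M. Jacobs, D. McKenzie, \DJ. Nikoli\'c and Q. Wang. It begins with a boundary: A geometric view on probabilistically robust learning. arXiv:2305.18779.

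\bibitem{BGM} L. Bungert, N. Garc\'ia Trillos and R. Murray. The geometry of adversarial training in binary classification. \emph{Inf. Inference} 12 (2023). arXiv:2111.13613.

\bibitem{BS} L. Bungert and K. Stinson. Gamma-convergence of a nonlocal perimeter arising in adversarial machine learning. \emph{Calc. Var. Partial Differential Equations} 63 (2024). arXiv:2211.15223.

\bibitem{CC} L. A. Caffarelli and A. C\'ordoba. Uniform convergence of a singular perturbation problem. \emph{Comm. Pure Appl. Math.} 48 (1995), 1--12.

\bibitem{CDNV} A. Cesaroni, S. Dipierro, M. Novaga and E. Valdinoci. Minimizers for nonlocal perimeters of Minkowski type. \emph{Calc. Var. Partial Differential Equations} 57 (2018). arXiv:1704.03195.

\bibitem{Madry} A. Madry, A. Makelov, L. Schmidt, D. Tsipras and A. Vladu. Towards deep learning models resistant to adversarial attacks. \emph{ICLR}, 2018.

\bibitem{MM} R. Morris and R. Murray. Uniform convergence of adversarially robust classifiers. arXiv:2406.14682. Statement numbers refer to the revised arXiv version.

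\bibitem{MMS} R. Morris, R. Murray and K. Stinson. On the tradeoff between robustness and geometric accuracy in adversarial training. arXiv:2610.22955, 2026.

\bibitem{PJ} M. S. Pydi and V. Jog. Adversarial risk via optimal transport and optimal couplings. \emph{IEEE Trans. Inform. Theory} 67 (2021). arXiv:1912.02794.

\bibitem{Robey} A. Robey, L. Chamon, G. J. Pappas and H. Hassani. Probabilistically robust learning: Balancing average- and worst-case performance. \emph{ICML}, 2022.

\bibitem{Szegedy} C. Szegedy, W. Zaremba, I. Sutskever, J. Bruna, D. Erhan, I. Goodfellow and R. Fergus. Intriguing properties of neural networks. \emph{ICLR}, 2014.

\end{thebibliography}

\end{document}
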